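\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Quilt}{\mathsf{Quilt}}
\newcommand{\Brace}{\mathsf{Brace}}
\newcommand{\FS}{\mathsf{F}_2\mathsf{Surj}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Etwo}{\mathsf{E}_2}
\newcommand{\Linf}{\mathsf{L}_\infty}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CGS}{\mathbf{C}_{\mathsf{GS}}}
\newcommand{\HGS}{\mathbf{H}_{\mathsf{GS}}}
\newcommand{\tre}{\vartriangleleft}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Deligne Conjecture for Prestacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

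\begin{document}

\begin{abstract}
Campos and Hermans showed that the twisted quilt operad $\Tw\Quilt$ is an $\Etwo$-operad acting on the Gerstenhaber--Schack complex of any prestack. The heart of their work is a spectral sequence proof of Hawkins' conjecture that $\Quilt\to\Brace$ is a quasi-isomorphism over the integers. We give an elementary proof. Once the vertices of a tree are numbered depth first from right to left, every cycle over that tree can be straightened, one letter at a time, into a multiple of the word $12\cdots n$. We then deduce the $\Etwo$-action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deligne asked in 1993 whether the Gerstenhaber algebra structure on Hochschild cohomology comes from an action of chains on the little disks operad. The answer is yes, by \cite{KS,MS,BF} among others. Campos and Hermans \cite{CH} gave an explicit solution of the same problem for prestacks. They twist Hawkins' dg operad $\Quilt$ \cite{H} by a Maurer--Cartan element and obtain the following result.

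\begin{theorem}[Theorems \ref{thm:model} and \ref{thm:action}]\label{thm:A}
Over a field of characteristic zero, $\Tw\Quilt$ is an $\Etwo$-operad. It acts on the desuspended Gerstenhaber--Schack complex of every prestack $\A$, and this action makes $\HGS(\A)$ a Gerstenhaber algebra.
\end{theorem}

The difficulty lies in determining the homology of $\Quilt$. The answer was conjectured in \cite[Conj.~3.7]{H} and is the main technical theorem of \cite{CH}.

\begin{theorem}[Theorem \ref{thm:hawkins}]\label{thm:B}
The projection $\Quilt\to\Brace$ is a quasi-isomorphism over $\mathbb Z$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems, in the same generality.

\subsection{The GS complex}
The Gerstenhaber--Schack (GS) complex $\CGS(\A)$ of a prestack was constructed by Dinh Van and Lowen \cite{DL}. Hawkins introduced $\Quilt$ to describe operations on it when $\A$ is a presheaf. For a general prestack, Dinh Van, Hermans and Lowen \cite{DHL} found an action of $\Quilt$ compatible with the Hochschild part of the differential. They recovered the rest of the differential, together with an $\Linf$-structure, by inserting the twists of $\A$ into quilts.

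\subsection{Structure of the proof}
The complex $\Quilt(n)$ is a direct sum of complexes of words $\Quilt(T)$, one for each planar rooted tree $T$. In \cite[\S2.2]{CH}, the only earlier proof of Theorem \ref{thm:B} that we know of, $\Quilt(T)$ is made into a double complex by counting the occurrences of a leaf. The fibres of the map that erases this leaf are described by a block decomposition of words and identified with chains on simplices. A spectral sequence then compares $T$ with a smaller tree.

In \S\ref{sec:quilt} we replace all of these steps by a single move. Suppose that the words of a cycle begin with $12\cdots(j-1)$. Inserting $j$ after this prefix produces a homologous cycle whose words begin with $12\cdots j$, and the cycle condition then forbids a second $j$. The tree stays fixed throughout, and only the first term of the differential is ever computed.

Putting a letter in front of a word is an old device. It is Benson's contraction \cite[p.~147]{Ben} of the surjection complexes, used by McClure and Smith in \cite[Thm.~2.15(c)]{MS}. Our contribution is to observe that it preserves quilts, provided that the tree is read from right to left, and that this settles Hawkins' conjecture. Remark \ref{rem:cells} explains the link with the cell decompositions of \cite{Ber,MS,BF}. No result of these works is used in \S\ref{sec:quilt} to compute homology.

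In \S\ref{sec:model} and \S\ref{sec:action} we deduce Theorem \ref{thm:A} by twisting, which is the strategy of \cite{CH}. Two short arguments of a standard kind take the place of the general homotopy invariance of twisting and of the auxiliary operad $\Quilt_b[\![c]\!]$. Like \cite{CH}, we take as given the operad $\Quilt$ with its $\Linf$-operations, the twisting construction, the classical fact that $\Tw\Brace$ is an $\Etwo$-operad (Theorem \ref{thm:classical}), and the operations of \cite{DHL} on the GS complex (Theorem \ref{thm:DHL}). None of these concerns the homology of $\Quilt$, and we use no result of \cite{CH}. The further results of that paper, on homotopy pre-Lie structures and on a second action for presheaves, are not revisited here.

\medskip
\noindent\emph{Conventions.}
Differentials have degree $+1$. The ground ring is $\mathbb Z$ in \S\ref{sec:quilt} and a field $k$ of characteristic zero afterwards. An \emph{$\Etwo$-operad} is a dg operad joined by a zigzag of quasi-isomorphisms to the chains on the little disks operad without nullary operations. As in \cite{CH}, we leave implicit the operadic suspension that puts the bracket in degree $0$. An $\Etwo$-structure on a complex $C$ is thus written as an action on $s^{-1}C$, where $(s^{-1}C)^i=C^{i+1}$.

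\section{The homology of the operad $\Quilt$}\label{sec:quilt}

\subsection{Trees, words and quilts}
We recall what we need from \cite[\S\S2--3]{H}. The formulas for the operadic compositions will play no role.

\subsubsection{The operad $\Brace$}
The group $\Brace(n)$ sits in degree $0$ and is free on the planar rooted trees with vertex set $\{1,\dots,n\}$. In such a tree $T$, write $u<_Tv$ if $v$ is a proper descendant of $u$. Write $u\tre_Tv$ if neither vertex descends from the other and $u$ lies on a branch to the left of $v$. For $u\ne v$, exactly one of $u<_Tv$, $v<_Tu$, $u\tre_Tv$ and $v\tre_Tu$ holds.

\subsubsection{The operad $\FS$}
The complex $\FS(n)$ is free on the words $W$ in the letters $1,\dots,n$ that contain every letter (\emph{surjectivity}), have no two equal adjacent letters (\emph{nondegeneracy}), and contain no pattern $u\cdots v\cdots u\cdots v$ with $u\ne v$ (\emph{no interlacing}). The degree of $W$ is $n$ minus its length.

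The boundary $\partial W$ is the signed sum of all ways of deleting one occurrence of a repeated letter. To fix the signs, call an occurrence a \emph{caesura} if the same letter occurs again later. The $i$th caesura from the left has sign $(-1)^i$, and the last occurrence of a repeated letter has the sign opposite to that of its previous occurrence. Apart from $\partial^2=0$, we use only that the first caesura has sign $-1$.

\subsubsection{The operad $\Quilt$}
A basis word $W$ of $\FS(n)$ \emph{quilts} $T$ if the following hold for all $u\ne v$:
\begin{itemize}
\item[(H)] if $u<_Tv$, then every $u$ in $W$ precedes every $v$;
\item[(V)] if $W$ contains the pattern $u\cdots v\cdots u$, then $v\tre_Tu$.
\end{itemize}
These words span a subcomplex $\Quilt(T)\subseteq\FS(n)$. The pairs $(W,T)$ in which $W$ quilts $T$ span a dg suboperad $\Quilt$ of the aritywise tensor product $\FS\otimes\Brace$. As complexes,
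\begin{equation}\label{eq:split}
\Quilt(n)=\bigoplus_T\Quilt(T).
\end{equation}
The augmentation $\FS\to\mathsf{Com}$ induces a morphism of dg operads
\[
\pi\colon\Quilt\longrightarrow\Brace,
\]
with $\pi(W,T)=T$ when $W$ has degree $0$, and $\pi(W,T)=0$ otherwise.

\subsection{The homology of $\Quilt$}

\begin{theorem}\label{thm:hawkins}
The morphism $\pi$ is a surjective quasi-isomorphism over $\mathbb Z$.
\end{theorem}

Fix a tree $T$ with $n$ vertices. Renaming letters commutes with $\partial$, so we may number the vertices as we please. We number them depth first, starting at the root and visiting the children of each vertex \emph{from right to left}. In other words,
\begin{equation}\label{eq:order}
u<v\quad\Longleftrightarrow\quad u<_Tv\ \text{ or }\ v\tre_Tu.
\end{equation}
Put $P_j=12\cdots j$, with $P_0$ the empty word. By \eqref{eq:order}, the word $P_n$ quilts $T$.

\begin{lemma}\label{lem:insert}
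Let $U$ be a word in the letters $j,\dots,n$ that does not begin with $j$. If $P_{j-1}U$ quilts $T$, then so does $P_jU$.
\end{lemma}

\begin{proof}
The word $P_jU$ is surjective and nondegenerate. The other conditions involve two letters at a time, so only the pairs $\{j,v\}$ need checking.

If $v<j$, the unique $v$ precedes every $j$, both before and after the insertion. If $j<_Tv$, every $j$ precedes every $v$, both before and after the insertion. In these two cases nothing changes.

By \eqref{eq:order}, the remaining case is $v>j$ and $v\tre_Tj$. Then (H) is vacuous, and (V) forbids only the pattern $v\cdots j\cdots v$. The new $j$ has no $v$ to its left, so it does not create this pattern. The absence of this pattern also rules out an interlacing of $j$ and $v$.
\end{proof}

\begin{prop}\label{prop:straighten}
Every cycle of $\Quilt(T)$ is homologous to a multiple of $P_n$.
\end{prop}

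\begin{proof}
Let $K_j\subseteq\Quilt(T)$ be the subcomplex spanned by the words $P_jU$ in which all letters of $U$ exceed $j$. Then $K_0=\Quilt(T)$ and $K_n=\mathbb ZP_n$. It suffices to show that a cycle $z=\sum_Ua_U\,P_{j-1}U$ in $K_{j-1}$ is homologous to a cycle in $K_j$.

Write $\equiv$ for equality modulo the span of the words that begin with $P_j$. For a word $P_jV$ in $K_{j-1}$ we have
\begin{equation}\label{eq:first}
\partial(P_jV)\equiv
\begin{cases}
-P_{j-1}V&\text{if $j$ occurs in $V$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the letters $1,\dots,j-1$ are not repeated, and a deletion inside $V$ keeps the prefix $P_j$. The first $j$ can be deleted exactly when $j$ occurs in $V$, and it is then the first caesura.

By Lemma \ref{lem:insert}, we may form the homologous cycle
\[
z'=z+\sum_{U\text{ not beginning with }j}a_U\,\partial(P_jU)\ \in K_{j-1}.
\]
Every $U$ contains $j$, by surjectivity, so \eqref{eq:first} gives $z'\equiv0$. Thus $z'=\sum_Vb_V\,P_jV$. Applying \eqref{eq:first} again, we get
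\[
0=\partial z'\equiv-\sum_{V\text{ containing }j}b_V\,P_{j-1}V.
\]
The words on the right are distinct. None of them begins with $P_j$, because $P_jV$ is nondegenerate. Hence $b_V=0$ whenever $V$ contains $j$, which says that $z'\in K_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hawkins}]
The chain map $\pi\colon\Quilt(T)\to\mathbb ZT$ sends the cycle $P_n$ to $T$. By Proposition \ref{prop:straighten}, the class of $P_n$ generates the whole homology of $\Quilt(T)$. So this map is surjective and is an isomorphism on homology. Now sum over $T$, using \eqref{eq:split}.
\end{proof}

\begin{example}
Let $T$ be the corolla with root $1$ and leaves $4\tre_T3\tre_T2$. The proof straightens $1432$ to $1243$ and then to $1234$, by means of
\[
\partial(12432)=-1432+1243,\qquad\partial(12343)=-1243+1234.
\]
The direction of the numbering matters. In the left-to-right standard order of \cite{CH}, the corolla with root $1$ and leaves $2\tre_T3$ is quilted by $132$ but not by $1232$, so Lemma \ref{lem:insert} would fail.
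\end{example}

\begin{remark}\label{rem:cells}
Restrict a word to two letters $u<v$ and collapse adjacent repetitions. With the numbering \eqref{eq:order}, conditions (H) and (V) say that the result is $uv$ if $u<_Tv$, and one of $uv$, $vu$, $uvu$ otherwise. This identifies $\Quilt(T)$ with one of the cells, indexed by Berger's complete graphs \cite{Ber}, that serve to compare the surjection operad with little cubes in \cite[\S5]{MS}; see also \cite{BF}. Once this identification is made, Proposition \ref{prop:straighten} becomes an instance of the contractibility of those cells, which explains why Benson's device applies. When $T$ is a corolla, the cell is one of the subdivided permutahedra of Kaufmann and Zhang \cite{KZ}.
\end{remark}

\section{The operad $\Tw\Quilt$ as a model for $\Etwo$}\label{sec:model}

\subsection{Twisting of operads}
We recall the construction from \cite[\S3]{DW} and \cite[\S5.5]{DSV}, with the signs of \cite{CH}. Let $\PP$ be a dg operad with a morphism $\Linf\to\PP$, given by operations $L_n\in\PP(n)$ of degree $2-n$ for $n\geq2$. Adjoining a nullary operation $\alpha$ of degree $1$ and completing gives the graded operad
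\[
\Tw\PP(n)=\prod_{r\geq0}\PP(r+n)\otimes_{\mathbb S_r}(k\alpha)^{\otimes r},
\]
where the product is taken in each degree. We call $r$ the \emph{weight}. With $\epsilon_n=(-1)^{n(n+1)/2+1}$, put
\[
\mu=\sum_{n\geq2}\frac{\epsilon_n}{n!}\,L_n(\alpha,\dots,\alpha),\qquad
\lambda=\sum_{n\geq2}\frac{\epsilon_n}{(n-1)!}\,L_n(\alpha,\dots,\alpha,-).
\]
Let $D$ be the continuous derivation that extends the differential $\partial$ of $\PP$ and satisfies $D\alpha=-\mu$. The differential of $\Tw\PP$ is
\[
\partial^\alpha=D+\ad_\lambda,\qquad\text{where}\quad
\ad_\lambda(x)=\lambda\circ_1x-(-1)^{|x|}\sum_ix\circ_i\lambda.
\]
In particular, $\partial^\alpha$ is the sum of $\partial$, applied in each weight, and of terms that strictly raise the weight. The construction is functorial in operads under $\Linf$.

\subsection{Twisting of $\Brace$}
Let $C_2$ be the tree with root $1$ and leaf $2$. We twist $\Brace$ using $L_2=C_2-C_2^{(12)}$ and $L_n=0$ for $n\geq3$. The following belongs to the solution of the classical Deligne conjecture.

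\begin{theorem}[\cite{KS,DW}]\label{thm:classical}
$\Tw\Brace$ is an $\Etwo$-operad.
\end{theorem}

More precisely, the trees in which every vertex filled by $\alpha$ has at least two children span a dg suboperad, whose inclusion is a quasi-isomorphism \cite[Thm.~9.3]{DW}. This suboperad is the minimal operad of Kontsevich and Soibelman, which is a chain model of the little disks operad \cite{KS}; see also \cite{KSch}.

\subsection{Twisting of $\Quilt$}
We twist $\Quilt$ using Hawkins' morphism $\Linf\to\Quilt$ \cite[Thm.~7.8]{H}, whose binary operation is $L_2=(12,C_2)-(12,C_2)^{(12)}$. The map $\pi$ sends this operation to $C_2-C_2^{(12)}$, and it kills $L_n$ for $n\geq3$ because $L_n$ has negative degree. So $\pi$ is a morphism under $\Linf$.

\begin{theorem}\label{thm:model}
The morphism $\Tw(\pi)\colon\Tw\Quilt\to\Tw\Brace$ is a quasi-isomorphism. Hence $\Tw\Quilt$ is an $\Etwo$-operad.
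\end{theorem}

\begin{proof}
By Theorem \ref{thm:hawkins}, tensored with $k$, the map $\pi$ is surjective and its kernel $N$ is acyclic. Coinvariants of finite groups are exact in characteristic zero. Therefore $\Tw(\pi)$ is surjective, and its kernel in arity $n$ is $\prod_rN_r$, where each
\[
N_r=N(r+n)\otimes_{\mathbb S_r}(k\alpha)^{\otimes r}
\]
is acyclic for $\partial$.

Let $z$ be a homogeneous $\partial^\alpha$-cycle in this kernel, with no components of weight less than $r$. Its component of weight $r$ is a $\partial$-cycle, so it equals $\partial y_r$ for some $y_r\in N_r$. Then $z-\partial^\alpha y_r$ is a cycle in the kernel with no components of weight less than $r+1$. Repeating this, we obtain an element $y=y_r+y_{r+1}+\cdots$ of the product with $z=\partial^\alpha y$. Thus the kernel is acyclic. The last assertion follows from Theorem \ref{thm:classical}.
\end{proof}

\section{The $\Etwo$-action on the GS complex}\label{sec:action}

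\subsection{The GS complex of a prestack}
A prestack $\A$ on a small category $\mathcal U$ is a contravariant pseudofunctor with values in $k$-linear categories. It consists of categories $\A(U)$, restriction functors $u^*$, and coherent natural isomorphisms $c^{u,v}\colon v^*u^*\to(uv)^*$, the \emph{twists}. Identity arrows have trivial restrictions and twists. For a simplex $\sigma=(U_0\xrightarrow{u_1}\cdots\xrightarrow{u_p}U_p)$ of $\mathcal U$, put $\sigma^\#=u_1^*\cdots u_p^*$ and $\sigma^*=(u_p\cdots u_1)^*$. Then $\CGS^n(\A)=\bigoplus_{p+q=n}\mathbf C^{p,q}(\A)$, where $p,q\geq0$ and
\[
\mathbf C^{p,q}(\A)=\prod_{\sigma}\ \prod_{A_0,\dots,A_q\in\A(U_p)}
\Hom\Big(\bigotimes_{i=1}^q\A(U_p)(A_i,A_{i-1}),\ \A(U_0)(\sigma^\#A_q,\sigma^*A_0)\Big).
\]
We call $q$ the \emph{Hochschild degree}. Let $d$ be the GS differential of \cite{DL}, with the conventions of \cite{DHL}, and let $d_0\colon\mathbf C^{p,q}\to\mathbf C^{p,q+1}$ be its Hochschild component. The twists form a cochain $c\in\mathbf C^{2,0}(\A)$, which has degree $1$ in $C=s^{-1}\CGS(\A)$.

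\subsection{The action of $\Quilt$}
We use the following results of Dinh Van, Hermans and Lowen.

\begin{theorem}[{\cite[\S\S3--4]{DHL}}]\label{thm:DHL}
There is a morphism of dg operads $\psi\colon\Quilt\to\End(C,d_0)$ with these properties.
\begin{enumerate}
\item[(a)] A quilt of degree $e$ sends cochains of Hochschild degrees $q_1,\dots,q_n$ to a cochain of Hochschild degree $q_1+\dots+q_n+e$.
\item[(b)] The twists satisfy $d_0c=0$ and $\psi(L_2)(c,c)=0$.
\item[(c)] The GS differential is $d=d_0+\sum_{n\geq2}\frac{\epsilon_n}{(n-1)!}\,\psi(L_n)(c,\dots,c,-)$.
\end{enumerate}
\end{theorem}

Property (a) is built into the construction, in which words act in the Hochschild direction. The two equations in (b) are the naturality and the coherence of the twists. The sum in (c) is the action of the operation called $L_1^c$ in \cite{DHL}.

\subsection{The action of $\Tw\Quilt$}
An algebra with a Maurer--Cartan element is an algebra over the twisted operad, as long as the relevant series converge \cite[\S3]{DW}. Here both convergence and the Maurer--Cartan equation come down to the fact that $c$ has Hochschild degree $0$.

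\begin{theorem}\label{thm:action}
The morphism $\psi$ and the assignment $\alpha\mapsto c$ define a morphism of dg operads
\[
\Psi\colon\Tw\Quilt\longrightarrow\End(s^{-1}\CGS(\A),d).
\]
Consequently $\CGS(\A)$ is an $\Etwo$-algebra and $\HGS(\A)$ is a Gerstenhaber algebra.
\end{theorem}

\begin{proof}
Let $x\in\Tw\Quilt(n)$ have degree $e$. Its component of weight $r$ is made of quilts of degree $e-r$. Substitute $c$ for $\alpha$ and evaluate on cochains of Hochschild degrees $q_1,\dots,q_n$. By (a), the result has Hochschild degree $\sum_i q_i+e-r$, so it vanishes for $r>\sum_i q_i+e$. On given inputs, therefore, only finitely many weights contribute, and $\Psi$ is a well-defined morphism of graded operads.

In the same way, $\psi(L_n)(c,\dots,c)$ has Hochschild degree $2-n$ and vanishes for $n\geq3$. Together with (b), this gives $\Psi(D\alpha)=-\Psi(\mu)=0=d_0c$. So the identity $\Psi D=\ad_{d_0}\Psi$ holds on $\alpha$, and it holds on $\Quilt$ because $\psi$ is a dg morphism. It extends to composites by the Leibniz rule, and to series by the finiteness just proved. By (c), we conclude that
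\[
\Psi\,\partial^\alpha=(\ad_{d_0}+\ad_{\Psi(\lambda)})\,\Psi=\ad_d\Psi,
\]
and $\ad_d$ is the differential of $\End(C,d)$.

The last assertion follows from Theorem \ref{thm:model}, since the homology of the little disks operad is the Gerstenhaber operad \cite{C}.
\end{proof}

\begin{remark}
The morphism $\Psi$ is the action of \cite{CH}, as both are given by $\psi$ on quilts and send $\alpha$ to $c$. It takes the brackets $L_n$ twisted by $\alpha$ to the brackets twisted by $c$, so it extends the $\Linf$-structure of \cite{DHL}.
\end{remark}

\begin{thebibliography}{KSch}

\bibitem[Ben]{Ben} D.~J. Benson, \emph{Representations and cohomology II: Cohomology of groups and modules}, Cambridge Stud. Adv. Math. 31, Cambridge Univ. Press, 1991.

\bibitem[Ber]{Ber} C. Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

\bibitem[BF]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

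\bibitem[CH]{CH} R. Campos and L. Hermans, \emph{A Deligne conjecture for prestacks}, Proc. Amer. Math. Soc. 153 (2025), 4155--4175. arXiv:2406.16652.

\bibitem[C]{C} F.~R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[DHL]{DHL} H. Dinh Van, L. Hermans and W. Lowen, \emph{Operadic structure on the Gerstenhaber--Schack complex for prestacks}, Selecta Math. (N.S.) 28 (2022), Paper No.~47. arXiv:2010.07008.

\bibitem[DL]{DL} H. Dinh Van and W. Lowen, \emph{The Gerstenhaber--Schack complex for prestacks}, Adv. Math. 330 (2018), 173--228. arXiv:1508.03792.

\bibitem[DW]{DW} V. Dolgushev and T. Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra 219 (2015), 1349--1428. arXiv:1207.2180.

\bibitem[DSV]{DSV} V. Dotsenko, S. Shadrin and B. Vallette, \emph{Maurer--Cartan methods in deformation theory: the twisting procedure}, London Math. Soc. Lecture Note Ser. 488, Cambridge Univ. Press, 2024. arXiv:2212.11323.

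\bibitem[H]{H} E. Hawkins, \emph{Operations on the Hochschild bicomplex of a diagram of algebras}, Adv. Math. 428 (2023), 109156. arXiv:2002.00886.

\bibitem[KSch]{KSch} R.~M. Kaufmann and R. Schwell, \emph{Associahedra, cyclohedra and a topological solution to the $A_\infty$ Deligne conjecture}, Adv. Math. 223 (2010), 2166--2199.

\bibitem[KZ]{KZ} R.~M. Kaufmann and Y. Zhang, \emph{Permutahedral structures of $E_2$ operads}, arXiv:1602.08247.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Deformations of algebras over operads and the Deligne conjecture}, in: Conf\'erence Mosh\'e Flato 1999, Vol.~I, Kluwer, 2000, 255--307.

\bibitem[MS]{MS} J.~E. McClure and J.~H. Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. 16 (2003), 681--704. arXiv:math/0106024.

\end{thebibliography}

\end{document}
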